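\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cA}{\mathcal A}

\begin{document}
\title{Minimum degree conditions for Hamiltonicity\\ in $3$-connected $K_{1,4}$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\vspace{-3em}

\begin{abstract}
Let $G$ be a $3$-connected graph of order $n$ with no induced $K_{1,4}$. We show that if $n\ge166$ and $\delta(G)\ge(n+5)/10$, then $G$ is Hamiltonian unless it lies in an explicit family derived from the Petersen graph. This was known for line graphs of $3$-hypergraphs with $n\ge4936$ (Ozeki and Zhang) and for claw-free graphs with $n\ge196$ (Lai, Shao, and Zhan). We also show, for every $n$, that the Petersen graph remains the only obstruction when $\delta(G)\ge(n+72)/13$. The coefficient $1/13$ is best possible, and both results fail for $K_{1,5}$-free graphs.
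\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple, and $P$ denotes the Petersen graph. For a vertex set $A$, we write $N(A)$ for the set of vertices outside $A$ with a neighbor in $A$, and $N[A]=A\cup N(A)$. A graph is \emph{$K_{1,r}$-free} if it has no induced $K_{1,r}$, and \emph{claw-free} if it is $K_{1,3}$-free.

Dirac's bound $\delta\ge n/2$ for Hamiltonicity can be lowered considerably once an induced star is excluded. For $3$-connected claw-free graphs, Favaron and Fraisse~\cite{FF} showed that $\delta\ge(n+38)/10$ is enough. The exact threshold involves the closure $\operatorname{cl}(G)$ of Ryj\'a\v cek~\cite{R} and the line graph $Q_t$ of the Petersen graph with $t$ pendant edges at every vertex.

\begin{theorem}[Lai, Shao, and Zhan~\cite{LSZ}]\label{thm:LSZ}
If $G$ is a nonhamiltonian $3$-connected claw-free graph of order $n\ge196$ with $\delta(G)\ge(n+5)/10$, then $\operatorname{cl}(G)=Q_t$ for some $t$.
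\end{theorem}

Li~\cite{L} went on to treat the range $\delta\ge(n+34)/12$. Chen, Lai, and Xiong~\cite{CLX} showed that, for fixed $p$, the large nonhamiltonian $3$-connected claw-free graphs with $\delta\ge n/p$ are generated by finitely many graphs. These results rest on the closure, which turns a claw-free graph into a line graph.

The closure theorem does not apply to $K_{1,4}$-free graphs, and the bounds for this class are much weaker. Chen and Schelp~\cite{CS} proved that a $k$-connected $K_{1,4}$-free graph of order $n\ge3$ is Hamiltonian if every $k+1$ independent vertices have degree sum at least $n+k$. For $k=3$ this gives the condition $\delta\ge(n+3)/4$.

Ozeki and Zhang~\cite{OZ} recently reached the bound of Theorem~\ref{thm:LSZ} in one subclass. A \emph{$3$-hypergraph} has hyperedges of size at most three, possibly repeated, and its \emph{line graph} is the intersection graph of its hyperedges. Such a line graph is $K_{1,4}$-free. The converse fails, for instance for the wheel with seven spokes. We describe the exceptional graphs as follows.

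\begin{definition}
A \emph{Petersen partition} of a graph $G$ is a partition of $V(G)$ into ten nonempty sets $V_v$ ($v\in V(P)$) and fifteen single vertices $x_e$ ($e\in E(P)$) such that each edge of $G$ lies inside one of the sets
\[
\overline V_v=V_v\cup\{x_e: e\text{ is incident with }v\}.
\]
The family $\cP_t$ consists of the $K_{1,4}$-free graphs with a Petersen partition in which each $V_v$ is a clique of order $t$, completely joined to $\overline V_v\setminus V_v$.
\end{definition}

This is the family of \cite[Definition~1]{OZ}; its member with the most edges is $Q_t$.

\begin{theorem}[Ozeki and Zhang~\cite{OZ}]\label{thm:OZ}
Let $G$ be a $3$-connected line graph of a $3$-hypergraph, with order $n\ge4936$ and $\delta(G)\ge(n+5)/10$. Then $G$ is nonhamiltonian if and only if $G\in\cP_t$ for some $t$.
\end{theorem}

Our first result replaces line graphs of $3$-hypergraphs by all $K_{1,4}$-free graphs, and lowers the bound on the order below that of Theorem~\ref{thm:LSZ}. It therefore contains both theorems above.

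\begin{theorem}\label{thm:ten}
Let $G$ be a $3$-connected $K_{1,4}$-free graph of order $n\ge166$ with $\delta(G)\ge(n+5)/10$. Then $G$ is nonhamiltonian if and only if $G\in\cP_t$ for some $t$.
\end{theorem}

Our second result lowers the coefficient in the degree condition and holds for every order.

\begin{theorem}\label{thm:thirteen}
Let $G$ be a $3$-connected $K_{1,4}$-free graph of order $n$ with $\delta(G)\ge(n+72)/13$. Then $G$ is nonhamiltonian if and only if it has a Petersen partition. In particular, $G$ is Hamiltonian if it is $4$-connected.
\end{theorem}

Both theorems fail for $K_{1,5}$-free graphs: the join of a triangle with four disjoint copies of $K_t$ is $3$-connected and nonhamiltonian, has $\delta=(n+5)/4$, and has no Petersen partition. The examples in~\cite{OZ} show that $n+5$ cannot be replaced by $n+4$ in Theorem~\ref{thm:ten}. Some bound on the order is also needed there, as $P$ itself shows.

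The next example shows that the coefficient $1/13$ is best possible. Write the Petersen graph minus a vertex as a hexagon $a_1a_2a_3b_1b_2b_3$ with three further vertices $v_i$, where $v_i$ is adjacent to $a_i$ and $b_i$. Join it to a primed copy by the edges $v_iv_i'$. The resulting cubic graph $R$ is $3$-connected, and these three edges form its only nontrivial $3$-edge cut. The set $Y=\{v_3,v_1',v_2',a_3',b_3'\}$ is independent; put $S=V(R)\setminus Y$. A cycle through $S$ would cover the first copy if it used $v_3v_3'$, and the second copy otherwise. As $P$ is nonhamiltonian, there is no such cycle.

Form a $3$-hypergraph on $S$ from the twelve edges of $R-Y$, the five triples $N(y)$ with $y\in Y$, and $t\ge18$ singletons at each vertex. Its line graph is $3$-connected, with $n=13t+17$ and $\delta=t+2=(n+9)/13$. A Hamiltonian cycle would give a closed trail through $S$ in the incidence graph (see \cite[Theorem~5]{OZ}), hence a cycle through $S$ in $R$. A Petersen partition would have $|V_v|\ge t>17$ for all $v$, and so would divide $S$ into ten nonempty classes, each cut off by at most three hyperedges. Some class would have two, three or four elements and be cut off by three edges of $R$, which is impossible. So this graph has neither a Hamiltonian cycle nor a Petersen partition. The best integer constant in Theorem~\ref{thm:thirteen} thus lies between $10$ and $72$. We determine neither this constant nor the best bound on the order in Theorem~\ref{thm:ten}.

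Like the proofs in \cite{FF,LSZ,OZ}, ours leads to a closed trail through at most twelve prescribed vertices, and we follow~\cite{OZ} in working with incidence graphs. The main new step is to find a suitable $3$-hypergraph inside an arbitrary $K_{1,4}$-free graph. This is done in Section~2. Section~3 identifies the vertex sets that a cycle has to meet, and Section~4 proves Theorems~\ref{thm:ten} and~\ref{thm:thirteen}.

\section{Networks and reductions}

Consider a graph $\Gamma$ whose vertices are divided into an independent set $S$ of \emph{black} vertices and a set $W$ of \emph{white} vertices. An edge between two white vertices is \emph{free} if its ends have no common black neighbor; its ends are then \emph{free neighbors}. For $x\in W$, let $r(x)$ be the number of black neighbors of $x$ plus the largest size of an independent set of free neighbors of $x$. We call $\Gamma$ a \emph{network} if $r(x)\le3$ for all $x\in W$. A \emph{tour} is a closed trail that passes through each white vertex at most once.

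Given a family of cliques of $\Gamma[W]$, delete all edges of $\Gamma[W]$ and add, for each clique of the family, a new black vertex joined to its members. The resulting graph is a \emph{model} of $\Gamma$ if each white vertex $x$ has degree at most $r(x)$ in it. Up to isolated vertices, a model is the incidence graph of a $3$-hypergraph.

To construct models we use the theorem of Oberly and Sumner~\cite{OS}: a connected claw-free graph of order at least three in which every neighborhood is connected is Hamiltonian.

\begin{lemma}\label{lem:model}
If the black vertices of a network $\Gamma$ lie in one component, then they lie in one component of some model of $\Gamma$.
\end{lemma}

\begin{proof}
Choose a counterexample with as few free edges as possible, and then with as few vertices as possible. It has a free edge, since otherwise the empty family of cliques would do. Two operations create no free edge and do not increase $r$: deleting a white vertex, and deleting all edges of $\Gamma[W]$ at one white vertex. Cliques defining a model of the smaller network also define a model of $\Gamma$. By the first operation, $\Gamma$ is connected, and for each $x\in W$ every component of $\Gamma-x$ contains a black vertex.

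Let $xy$ be a free edge. By minimality, the second operation at $x$ separates two black vertices. Let $C_1$ be the vertex set of the component of $\Gamma-x$ containing $y$, and let $C_2$ be the set of the other vertices of $\Gamma-x$. Then $|C_1|\ge2$ and $C_2\ne\emptyset$. We have $r(x)=r_1+r_2$, where $r_i\ge1$ is the value of $r(x)$ in $\Gamma[C_i\cup\{x\}]$.

Suppose that $|C_2|\ge2$. Attach a pendant black vertex to $x$ in each $\Gamma[C_i\cup\{x\}]$. This gives two smaller networks, in which $r(x)=r_i+1$. By minimality, each has a model that connects all its black vertices to $x$. Remove the two new pendant vertices and take the union of these models. In the union $x$ has degree at most $r_1+r_2$, so $\Gamma$ is not a counterexample.

Hence $C_2$ is a single black vertex. Moreover, $x$ has no black neighbor in $C_1$, as otherwise the second operation would leave $\Gamma$ connected. So the only black neighbor of $x$ is pendant, and all edges of $\Gamma[W]$ at $x$ are free. This holds for every end of a free edge. Consequently, $\Gamma$ consists of a connected claw-free graph $X=\Gamma[W]$ with one pendant black vertex at each vertex.

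If every neighborhood in $X$ is connected and not complete, then $r(x)=3$ for all $x$, and the edges of a Hamiltonian cycle of $X$ define the required model. Otherwise, since $X$ is claw-free, the neighborhood in $X$ of some vertex $v$ has a component $K$ that is a clique. Add a black vertex joined to $K\cup\{v\}$. The remaining free neighbors of a vertex of $K$ are not adjacent to $v$, and those of $v$ have no neighbor in $K$. Thus $r$ does not increase, while the number of free edges decreases. The model of the new network given by minimality is also a model of $\Gamma$, a contradiction.
\end{proof}

We say that $S$ is \emph{$3$-element-connected} if no set of at most two white vertices separates two black vertices. We need the following two results.

\begin{theorem}[Hind and Oellermann~\cite{HO}; see also~\cite{CK}]\label{thm:HO}
Let $S$ be an independent set of black vertices in a graph, and let $xy$ be an edge with white ends. If $S$ is $3$-element-connected, then it remains so after deleting $xy$ or after contracting $xy$.
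\end{theorem}

\begin{theorem}[Chen, Lai, Li, Li, and Mao~\cite{CLLLM}, in the form of {\cite[Lemma~8]{OZ}}]\label{thm:twelve}
Let $M$ be a connected graph and $S\subseteq V(M)$, with $1\le|S|\le12$. Suppose that no two vertices of $S$ are separated by fewer than three edges, and that no closed trail contains $S$. Then $V(M)$ can be partitioned into ten connected parts, each meeting $S$, such that exactly fifteen edges join different parts and contracting the parts gives $P$.
\end{theorem}

Theorem~\ref{thm:twelve} goes back to the theorem of Bau and Holton~\cite{BH} on cubic graphs, and Chen~\cite{C} proved an analogue for claw-free graphs. We now prove one for networks.

\begin{theorem}\label{thm:network}
Let $\Gamma$ be a connected network whose black set $S$ is $3$-element-connected, with $2\le|S|\le12$. Then $\Gamma$ has a tour containing $S$, or a Petersen partition in which all the vertices $x_e$ are white.
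\end{theorem}

\begin{proof}
Assume that no tour contains $S$. For $D\subseteq W$ and $T\subseteq S$, we say that $D$ \emph{touches} $T$ if it has a neighbor in $T$, and \emph{crosses} $T$ if it touches both $T$ and $S\setminus T$. For a partition $\cD$ of $W$ into connected sets, let $d(T)$ be the number of members crossing $T$. Call $\cD$ \emph{good} if every member touches $S$ and $d(T)\ge3$ whenever $\emptyset\ne T\subsetneq S$.

A good partition exists. Indeed, apply Theorem~\ref{thm:HO} until no edge joins two white vertices, and take the preimages of the white vertices. Then repeatedly merge a set with no black neighbor into an adjacent set.

\begin{claim}\label{cl:classes}
For every good partition $\cD$, the set $S$ can be divided into nonempty classes $S_v$ ($v\in V(P)$) with the following property. Exactly fifteen members of $\cD$ touch more than one class, and they can be labeled $D_e$ ($e\in E(P)$) so that $D_{uv}$ touches precisely $S_u$ and $S_v$.
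\end{claim}

\begin{proof}
For $D\in\cD$, apply Lemma~\ref{lem:model} to the network induced by $D$ and its black neighbors, obtaining a model $M_D$. These models are edge-disjoint. Since $\cD$ is good, $S$ lies in one component $M$ of their union, and no two vertices of $S$ are separated in $M$ by fewer than three edges. White vertices have degree at most three in $M$. Hence a closed trail of $M$ containing $S$ would give a tour, on replacing each passage through an added black vertex by an edge of the corresponding clique.

So Theorem~\ref{thm:twelve} provides ten parts; let the classes $S_v$ be their intersections with $S$. If $D$ touches $j_D\ge2$ classes, then $M_D$ contains at least $j_D-1$ of the fifteen edges between parts. Summing over these $D$, we get
\[
30\le\sum_v d(S_v)=\sum_D j_D\le2\sum_D(j_D-1)\le30.
\]
Thus there are fifteen such members, each has $j_D=2$, and each of their models contains exactly one of the fifteen edges. This edge joins the two parts whose classes $D$ touches.
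\end{proof}

Fix a good partition $\cD$ and its classes. Call $T\subseteq S$ \emph{small} if $1\le|T|\le6$. Since $d(T)=d(S\setminus T)$, the inequality $d(T)\ge3$ need only be checked for small sets. Every class is small and is crossed by exactly three members. If $T$ is small and $J=\{v:T\cap S_v\ne\emptyset\}$, then
\[
d(T)\ge\sum_{v\in J}d(T\cap S_v)-2|E(P[J])|\ge3|J|-2|E(P[J])|.
\]
The right side counts the edges of $P$ leaving $J$. For $2\le|J|\le6$, it equals four if $J$ is an adjacent pair and is at least five otherwise. Considering the case of equality, we obtain:
\begin{itemize}
\item[$(*)$] If a small set $T$ meets more than one class, then $d(T)\ge4$. If $d(T)=4$, then there is an edge $yz$ of $P$ such that $N(D_{yz})\cap S\subseteq T\subseteq S_y\cup S_z$.
\end{itemize}

\begin{claim}\label{cl:adjacent}
Two members of $\cD$ that are joined by an edge touch a common class.
\end{claim}

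\begin{proof}
Suppose that $D_1$ and $D_2$ do not. Merge them, and let $d'$ refer to the new partition. Then $d'(T)\ge d(T)-1$, with equality only if both $D_1$ and $D_2$ cross $T$. This cannot happen when $T$ lies in one class. By $(*)$, the new partition is good, so Claim~\ref{cl:classes} gives it ten new classes.

The new classes differ from the old ones. Otherwise $D_1$ and $D_2$ would touch one class each, and sixteen members of the new partition would touch more than one class. Hence some new class $T$ meets more than one old class. Then $d'(T)=3$ and $d(T)=4$, so $D_1$ and $D_2$ both cross $T$. Their union touches just one further new class $T'$. Thus both touch $T'$, which therefore also meets more than one old class and has $d(T')=4$.

Let $yz$ and $y'z'$ be the edges given by $(*)$ for $T$ and $T'$. They are distinct because $T\cap T'=\emptyset$. Name their ends so that $D_1$ touches $S_y,S_{y'}$ and $D_2$ touches $S_z,S_{z'}$. Then $\{y,y'\}$ and $\{z,z'\}$ are disjoint cliques of $P$ joined by two edges. This is impossible, as $P$ has girth five.
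\end{proof}

For an edge $e=uv$ of $P$, let $L_u$ be the union of $S_u$ and the members of $\cD\setminus\{D_e\}$ touching $S_u$, and let $N_u=D_e\cap N(L_u)$. Define $L_v$ and $N_v$ in the same way. Note that $L_u\cap L_v=\emptyset$.

\begin{claim}\label{cl:cutvertex}
Some vertex $x_e\in D_e$ lies on every $N_u$--$N_v$ path in $\Gamma[D_e]$.
\end{claim}

\begin{proof}
Otherwise Menger's theorem gives two disjoint such paths. Extend them to a partition of $D_e$ into connected sets $D'$ and $D''$, each with neighbors in both $L_u$ and $L_v$.

Suppose that $D'$ has no black neighbor. Then it is adjacent to members $F_u\subseteq L_u$ and $F_v\subseteq L_v$, and these touch no common class since $P$ has no triangle. Moving $D'$ from $D_e$ to $F_u$ gives a good partition with the same classes, and this partition violates Claim~\ref{cl:adjacent}. So $D'$ touches at least one of $S_u,S_v$, and the same holds for $D''$.

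If $D'$ fails to touch $S_w$, where $w\in\{u,v\}$, merge it with an adjacent member contained in $L_w$. Do the same for $D''$. Each of the two sets receives at most one member, and they do not receive the same one, since $D_e$ touches both classes. We obtain a new partition in which two members $E'\supseteq D'$ and $E''\supseteq D''$ both touch $S_u$ and $S_v$. Its function $d'$ satisfies $d'(T)\ge d(T)-1$, and $d'(T)\ge d(T)$ unless $D_e$ crosses $T$.

Let $T$ be a small set with $d(T)\le4$ that is crossed by $D_e$. By $(*)$ and symmetry, $T\subseteq S_u\cup S_z$ for a neighbor $z\ne v$ of $u$, and $D'$ touches $T\cap S_u$. A member merged with $D'$ lies in $L_v$, so it does not touch $T$. Since $E'$ crosses $T$, we again have $d'(T)\ge d(T)$.

Thus $d'(T)\ge\min\{d(T),4\}$ for all small $T$. The new partition is therefore good, and by $(*)$ each of its ten classes lies in an old class. So the classes are unchanged, and $E',E''$ contradict Claim~\ref{cl:classes}.
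\end{proof}

For each $e=uv$, assign to $u$ the components of $\Gamma[D_e]-x_e$ that meet $N_u$, and assign the others to $v$. Let $V_v$ consist of $S_v$, the members touching only $S_v$, and the components assigned to $v$. By Claim~\ref{cl:cutvertex}, $N_u\subseteq\overline V_u$ and $N_v\subseteq\overline V_v$ for each $e=uv$. Hence $\overline V_v$ contains every edge with an end in $S_v$, and every edge between two members touching $S_v$. An edge inside a member also lies in some $\overline V_v$. By Claim~\ref{cl:adjacent} there are no other edges, so we have a Petersen partition.
\end{proof}

\section{Maximal cycles and cores}

In this section $G$ is a nonhamiltonian $3$-connected $K_{1,4}$-free graph of order $n$ and minimum degree $\delta$. A cycle $C$ is \emph{maximal} if no cycle has a vertex set properly containing $V(C)$. The vertex sets of the components of $G-V(C)$, for maximal cycles $C$, are called \emph{missed sets}. Put $b(A)=|N(A)|$, and let $k\ge3$ be the largest value of $b(H)$ over all missed sets $H$.

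For a vertex $w$ of an oriented cycle $C$, we denote its predecessor and successor by $w^-$ and $w^+$. The segment from $u$ to $w$ is $C[u,w]$, and a round bracket excludes the corresponding end.

The next lemma is the estimate behind the theorem of Chen and Schelp~\cite{CS}. Since we need it for all maximal cycles, we include a proof by the method of insertible vertices~\cite{A,CS}.

\begin{lemma}\label{lem:attach}
We have $(k+1)(\delta-1)\le n-2$.
\end{lemma}

\begin{proof}
Let $H$ be a missed set of a maximal cycle $C$, with neighbors $v_1,\dots,v_k$ in cyclic order, and put $I_i=C(v_i,v_{i+1})$. A vertex $u\in I_i$ is \emph{insertible} if it is adjacent to both ends of an edge of $C-I_i$; fix such an edge $e(u)$.

A path $u_1\dots u_p$ of insertible vertices can be absorbed into any cycle that avoids it and contains all the edges $e(u_l)$, and only these edges are destroyed. Indeed, take the last $l$ with $e(u_l)=e(u_1)$, insert $u_1\dots u_l$ between the ends of this edge, and continue with $u_{l+1}$. Closing $C-I_i$ through $H$, we see from the maximality of $C$ that $I_i$ has a vertex that is not insertible. Let $x_i$ be the first one.

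For $i\ne j$, $u\in C(v_i,x_i]$ and $u'\in C(v_j,x_j]$, let $Q$ be a path that follows $C$ from $u$ to $v_j$, passes through $H$ to $v_i$, and follows $C$ backwards to $u'$. We show that none of the following occurs:
\begin{itemize}
\item[(a)] $u$ and $u'$ are adjacent or have a common neighbor outside $C$;
\item[(b)] $uw',u'w\in E(G)$ for an edge $ww'$ of $C\cap Q$ with $w$ before $w'$ on $Q$;
\item[(c)] $u$ and $u'$ have a common neighbor $w\in V(C)\setminus\{v_i,v_j\}$ with $w^-w^+\in E(G)$.
\end{itemize}
Take an offending pair for which $L=C(v_i,u)$ and $L'=C(v_j,u')$ have the least total order. Let $p\in L$ and $p'\in L'$. By (a) for smaller pairs, $e(p)$ and $e(p')$ lie on $Q$, and by (b) they are distinct. In case (a), close $Q$ to a cycle. Otherwise, in case (b), take the cycle $Q-ww'+uw'+u'w$; by minimality, $ww'$ is none of the edges $e(p),e(p')$. In case (c), minimality shows that $w$ neither belongs to $L\cup L'$ nor has a neighbor there. We then replace $w^-ww^+$ by $w^-w^+$ and close the path through $w$. In each case $L$ and $L'$ can be absorbed, contrary to the maximality of $C$.

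Fix $i$, and call the vertices $x_j$ with $j\ne i$ \emph{foreign}. By (a), no vertex of $C(v_i,x_i]$ has a foreign neighbor. Suppose that $w\in C(x_i,v_{i+1}]$ has two foreign neighbors. As these are not insertible, they form an independent set with $w^-$. If $w=v_{i+1}$, add a neighbor of $w$ in $H$ to this set; otherwise add $w^+$, using (c). We obtain an induced $K_{1,4}$. So $w$ has at most one foreign neighbor. Also, by (b), if $w$ is adjacent to $x_i$, then $w^-$ has no foreign neighbor.

It follows that $x_1,\dots,x_k$ send at most $|C(v_i,v_{i+1}]|$ edges to $C(v_i,v_{i+1}]$. They send no edge to $H$, and at most one to each other vertex outside $C$. Hence $k\delta\le n-|H|$. Since $|H|\ge\delta+1-k$, the lemma follows.
\end{proof}

For the rest of the section, assume that
\begin{equation}\label{eq:range}
k\le11\qquad\text{and}\qquad\delta\ge\max\{2k,\ k+3\lfloor k/2\rfloor-3\}.
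\end{equation}
A \emph{core} is a nonempty set $A\subseteq V(G)$ with $b(A)\le k$ such that $b(A')>b(A)$ for every nonempty proper subset $A'$ of $A$. This is a vertex version of the extreme sets used in edge-connectivity augmentation. A core induces a connected subgraph and has at least $\delta+1-k>k$ vertices. Two sets $A,B$ are \emph{apart} if $A\cap N[B]=\emptyset$. We use the standard inequalities
\begin{align}
b(A\cap B)+b(A\cup B)&\le b(A)+b(B),\label{eq:sub}\\
b(A\setminus N[B])+b(B\setminus N[A])&\le b(A)+b(B).\label{eq:posi}
\end{align}

\begin{lemma}\label{lem:cores}
There is a family $\cA$ of cores, pairwise apart, such that no cycle of $G$ meets all of them.
\end{lemma}

\begin{proof}
Go through the cores in order of nondecreasing size, and put a core into $\cA$ if it is apart from all those already chosen. The vertex set of any cycle lies in a maximal cycle, so it suffices to show that each missed set $H$ contains a member of $\cA$.

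Choose a nonempty $B\subseteq H$ with $b(B)$ minimum and then with $|B|$ minimum. This is a core, so some $A\in\cA$ with $|A|\le|B|$ is not apart from $B$. Suppose that $A'=A\setminus N[B]$ is nonempty. Then $b(A')>b(A)$, and \eqref{eq:posi} gives $b(B\setminus N[A])<b(B)$. Hence $B\subseteq N[A]$. Now $N[A']\subseteq N[A]\setminus B$ has at most $|A|+k-|B|\le k$ vertices, contrary to \eqref{eq:range}.

Thus $A\subseteq N[H]$, and $A$ meets $H$ because $|A|>k$. If $Z=A\setminus H$ is nonempty, then $b(A\cap H)>b(A)$, so $b(H\cup Z)<b(H)$ by \eqref{eq:sub}. However, no two neighbors of $H$ are consecutive on the maximal cycle defining $H$. So $N(H\cup Z)$ contains the disjoint sets $N(H)\setminus Z$ and $\{z^+:z\in Z\}$, and $b(H\cup Z)\ge b(H)$. Therefore $A\subseteq H$.
\end{proof}

To route paths through a core, we use the theorem of H\"aggkvist and Thomassen~\cite{HT} that any $j$ independent edges of a $(j+1)$-connected graph lie on a cycle.

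\begin{lemma}\label{lem:route}
Let $A$ be a core, let $U\subseteq N(A)$ have size $2j\ge2$, and let $M$ be a perfect matching of $U$ consisting of new edges. Then the multigraph $G[A\cup U]+M$ has a cycle that contains $M$ and meets $A$.
\end{lemma}

\begin{proof}
Put $F=G[A\cup U]$, $a=|A|$, $q=\max\{4j,5j-3\}$ and $c=q-4j+2$. By \eqref{eq:range}, $j\le5$ and each vertex of $A$ has degree at least $\delta-k+2j\ge q$ in $F$. In particular, $a\ge q+1-2j>c$. Let $f$ be the number of edges between $A$ and $U$. We claim that
\[
ca+f\ge c(q+1)+2j.
\]
If $a>q$, this follows from $f\ge2j$. If $a\le q$, then $f\ge a(q+1-a)$, so $ca+f\ge c(q+1)+(a-c)(q+1-a)$. The last two factors are positive integers with sum $4j-1$, so their product is at least $2j$.

For $j=1,\dots,5$, the number $c(q+1)$ equals $10,18,26,54,92$, and so exceeds $4j(j-1)$. Consequently,
\[
2|E(F)|\ge qa+f=(4j-2)a+ca+f>(4j-2)(a+j).
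\]
Following Mader~\cite{M}, we can thus choose a subgraph $K$ of $F$ of least order with $|V(K)|\ge2j+1$ and $|E(K)|>(2j-1)(|V(K)|-j)$. If $|V(K)|=2j+1$, then $K$ is complete. Otherwise $K$ has minimum degree at least $2j$. Both sides of a proper separation of order at most $j$ would then have at least $2j+1$ vertices, counting the separator, and one of them would satisfy the edge inequality. So $K$ is $(j+1)$-connected.

Suppose that a set $Y$ of fewer than $2j$ vertices meets all $U$--$V(K)$ paths in $F$. A component of $F-Y$ meeting $K$ has vertex set $A'\subseteq A$ with $N(A')\subseteq Y\cup(N(A)\setminus U)$. Then $b(A')<b(A)$, which is impossible. Hence $F$ has $2j$ disjoint paths from $U$ to $V(K)$, each meeting $K$ only in its last vertex.

These paths carry $M$ to a matching $M'$ on $V(K)$. By the theorem of H\"aggkvist and Thomassen, $K+M'$ has a cycle through $M'$, which expands to a cycle of $F+M$ through $M$. If this cycle avoids $A$, replace one of its edges outside $M$ by a path through $A$.
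\end{proof}

\section{Proof of the main theorems}

\begin{proof}[Proof of Theorems~\ref{thm:ten} and~\ref{thm:thirteen}]
Suppose first that $G$ has a Petersen partition. Color each edge by the unique $v$ for which it lies in $\overline V_v$. A Hamiltonian cycle would use all ten colors, and could change color only at a vertex $x_e$, from one end of $e$ to the other. It would thus give a spanning closed trail of the cubic graph $P$, that is, a Hamiltonian cycle of $P$. So $G$ is nonhamiltonian. This applies in particular to the members of $\cP_t$.

Conversely, let $G$ be a nonhamiltonian graph satisfying the hypotheses of either theorem. Define $\delta$ and $k$ as in Section~3.

\begin{claim}\label{cl:numbers}
Condition \eqref{eq:range} holds, and $n<13(\delta-k/2)+3/2$.
\end{claim}

\begin{proof}
In Theorem~\ref{thm:ten} we have $\delta\ge18$ and $n\le10\delta-5$. Lemma~\ref{lem:attach} gives $k\le9$, so \eqref{eq:range} holds. Moreover, $13(\delta-k/2)+3/2\ge13\delta-57>10\delta-5$.

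In Theorem~\ref{thm:thirteen} we have $n\le13\delta-72$, and Lemma~\ref{lem:attach} gives $(12-k)(\delta-1)\ge61$. Hence $k\le11$, and \eqref{eq:range} follows from the table below.
\[
\begin{array}{l|ccccccccc}
k&3&4&5&6&7&8&9&10&11\\ \hline
1+\lceil61/(12-k)\rceil&8&9&10&12&14&17&22&32&62\\
\text{bound required in \eqref{eq:range}}&6&8&10&12&14&17&18&22&23
\end{array}
\]
Finally, $13(\delta-k/2)+3/2\ge13\delta-70>n$.
\end{proof}

Take the family $\cA$ of Lemma~\ref{lem:cores}, and choose a minimal subfamily $\{A_1,\dots,A_m\}$ such that no cycle meets all of its members. Since $G$ is $2$-connected, $m\ge3$. Let $\Gamma$ be the simple graph obtained by contracting each $A_i$ to a black vertex, and let $S$ be the set of these vertices. All other vertices are white.

Let $x$ be white. Choose one neighbor of $x$ in each $A_i$ adjacent to $x$, and add any independent set of free neighbors of $x$. The result is an independent set of neighbors of $x$ in $G$, so $r(x)\le3$. Thus $\Gamma$ is a connected network. The set $S$ is $3$-element-connected because $G$ is $3$-connected.

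\begin{claim}\label{cl:notour}
No tour of $\Gamma$ contains $S$.
\end{claim}

\begin{proof}
Suppose that one does. We restore the cores one at a time. The visits to the black vertex of $A_i$ cut the tour into $j\ge1$ segments. Their ends form a set $U$ of $2j$ distinct vertices of $N(A_i)$, and the segments define a perfect matching $M$ of $U$. Take the cycle given by Lemma~\ref{lem:route} and replace each edge of $M$ by its segment. The resulting closed trail meets $A_i$, contains all the remaining black vertices, and repeats no other vertex. After $m$ steps we have a cycle of $G$ meeting every $A_i$, a contradiction.
\end{proof}

\begin{claim}\label{cl:twelve}
We have $m\le12$.
\end{claim}

\begin{proof}
Let $n_i$ be the number of white vertices with exactly $i$ black neighbors. We first show that $n_3\le2m-3$, using the spanning tree argument of Jaeger~\cite{J} and Catlin~\cite{Ca}.

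Suppose not. The bipartite graph formed by $S$, these $n_3$ vertices and the edges between them has $3n_3\ge2(m+n_3)-2$ edges. By Nash-Williams' theorem~\cite{NW}, a graph with $p\ge2$ vertices and at least $2p-2$ edges has a nontrivial subgraph with two edge-disjoint spanning trees. Let $F$ be such a subgraph. It has at least two black vertices; let $s$ be one of them.

By the minimality of the subfamily, $\Gamma$ has a closed walk that contains $S\setminus\{s\}$ and repeats no white vertex. Replace each of its nonfree edges between white vertices by a path through a common black neighbor. Then shorten each subwalk $s'xs'$ with $s'$ black to $s'$. We obtain a tour $T$ containing $S\setminus\{s\}$. The white vertices of $F$ have no free neighbors, so at each of them $T$ can use only the three edges to black vertices.

Now replace $E(T)\cap E(F)$ by an edge set with the same degree parities, consisting of one spanning tree of $F$ and a suitable subset of the other. The resulting graph is connected, has all degrees even, and contains $S$. Its white vertices have degree at most three, hence exactly two. This contradicts Claim~\ref{cl:notour}.

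Thus $n_3\le2m-3$. We also have $2n_2+3n_3\le\sum_i b(A_i)\le km$. Therefore
\[
m(\delta+1)\le\sum_{i=1}^m|N[A_i]|\le n+n_2+2n_3\le n+\frac{km+2m-3}{2}.
\]
So $n\ge m(\delta-k/2)+3/2$, and Claim~\ref{cl:numbers} gives $m\le12$.
\end{proof}

By Theorem~\ref{thm:network} and Claims~\ref{cl:notour} and~\ref{cl:twelve}, $\Gamma$ has a Petersen partition in which every $x_e$ is white. Replacing each black vertex by its core gives a Petersen partition of $G$. This proves Theorem~\ref{thm:thirteen}.

For Theorem~\ref{thm:ten}, note that a vertex of $V_v$ has degree at most $|V_v|+2$. Hence
\[
10\delta-5\ge n=15+\sum_{v\in V(P)}|V_v|\ge15+10(\delta-2)=10\delta-5.
\]
So every $V_v$ has exactly $\delta-2$ vertices, each adjacent to all other vertices of $\overline V_v$. Thus $G\in\cP_{\delta-2}$.
\end{proof}

\end{document}
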